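\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{times,amsmath,amssymb}

\begin{document}

\title{Infinitesimal change to all orders: A Leibniz rule for the rank of entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\def\ra{\rangle}
\def\la{\langle}
\def\C{\mathbb{C}}
\def\Res{\mathop{\rm Res}}

\begin{abstract}
The tangent vector to a curve of product states is known to be entangled when two or more particles move. We compute how entangled the higher and mixed derivatives are, as measured by the least number of product vectors that sum to them. If $k$ parameters drive $k$ disjoint clusters, each with at least two moving particles and with $n$ in total, this number is exactly $2^{k-1}(n-2k+2)$ for the mixed first derivative. This determines the tensor rank of every tensor product of $W$ states. For higher derivatives we obtain sharp upper and lower bounds, and exact values for identical qubits and for generic motion in large enough dimension. The same formula, which has the form of a Leibniz rule, gives the rank of any tensor product of symmetric multi-qubit states. For full-rank product density operators it yields the shortest exact differentiation rules.
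\end{abstract}

\maketitle

Entanglement appears in the geometry of quantum evolution even when the evolving state has none. Pati \cite{pati} observed that the derivative of a product state is entangled as soon as two subsystems change. A natural way to quantify this for many particles is the tensor rank $R(\Phi)$, the least number of fully product vectors whose sum is $\Phi$. Its logarithm is the Schmidt measure \cite{eb}, and Pati's result says that $R(d\Psi)>1$.

Much is now known for a single parameter. With $n$ moving particles the tangent vector is locally equivalent to the state $W_n$ and has rank $n$ \cite{dvc,bb}. Derivatives of order $l$ lead to Dicke states, of rank $n-l+1$ for $l\le n/2$ \cite{ccdjw}, and to qudit analogues of rank $(n-1)l+1$ \cite{gl}.

When several groups of particles are driven independently, the mixed derivative is a tensor product of such states. Its rank does not follow from submultiplicativity, because $R(W_3\otimes W_3)$ is $8$ rather than $9$ \cite{cjz,cf}. Even $R(W_n\otimes W_n)$ is listed as unknown in \cite{gl}. Upper bounds for products of $W$ states were given in \cite{cjz,cf,bbcg}. The best one, $2^{k-1}(n_1+\cdots+n_k-2k+2)$ for $W_{n_1}\otimes\cdots\otimes W_{n_k}$, is due to Canino, Casarotti and Santarsiero \cite{ccs}. For $k$ copies of $W_n$, the lower bounds of \cite{ccdjw,zui} are smaller by a factor of order $k$. For two Dicke states Ga\l\k{a}zka \cite{gal} found an upper bound, and matched it in special cases for decompositions that are symmetric within each factor; see also \cite{bbgov}. Recent work on Hankel tensors and their direct sums \cite{li}, and on Waring ranks of products of binary forms \cite{bcms}, concerns related but different quantities.

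In this paper we prove that the bounds of \cite{ccs} and \cite{gal} are the exact tensor ranks, with no symmetry assumed of the decomposition. Both are cases of one formula, which covers any number of factors, derivatives of higher order and arbitrary symmetric states of qubits. For these states, {\em the excess of the tensor rank over the largest Schmidt rank obeys the Leibniz rule under tensor products}.

Consider $k$ disjoint clusters of particles, where cluster $a$ has $n_a$ particles and is driven by a real parameter $t_a$. The state is
\begin{equation}
\Psi(t_1,\dots,t_k)=\bigotimes_{a=1}^k\bigotimes_{i=1}^{n_a}\psi_{a,i}(t_a),
\end{equation}
where the $\psi_{a,i}$ are smooth curves in finite dimensional complex spaces. Normalization plays no role. For orders $l_a\ge1$ we study
\begin{equation}
\Delta=\partial_1^{\,l_1}\cdots\partial_k^{\,l_k}\Psi\big|_{t=0}.
\end{equation}
A particle {\em moves} if $\psi(0)$ and $\psi'(0)$ are linearly independent. Cluster $a$ is {\em free} if $\psi(0),\psi'(0),\dots,\psi^{(l_a)}(0)$ are linearly independent for each of its particles. This is the generic case when the local dimensions exceed $l_a$. A cluster consists of {\em identical qubits} if all its particles follow the same curve in $\C^2$.

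All our ranks are values of the function
\begin{equation}
N(\mathbf r;\mathbf e)=\Big(\prod_{a=1}^k r_a\Big)\Big(1+\sum_{a=1}^k\frac{e_a}{r_a}\Big).
\label{N}
\end{equation}
For one cluster $N=r+e$. For two clusters $N=r_1r_2+(e_1r_2+r_1e_2)$, so the excess $e$ behaves like a derivative of $r$.

{\it {\bf Exact entanglement of infinitesimal changes:}}
We state the two main results first and prove them in the next three sections.

{\bf Theorem 1.} {\it Suppose every particle moves and $n_a\ge 2l_a$ for all $a$. Put $r_a=l_a+1$, $e_a^-=n_a-2l_a$ and $e_a^+=(n_a-2)l_a$. Then
\begin{equation}
N(\mathbf r;\mathbf e^-)\le R(\Delta)\le N(\mathbf r;\mathbf e^+).
\label{main}
\end{equation}
If each cluster either consists of identical qubits or is free, then $R(\Delta)=N(\mathbf r;\mathbf e)$, where $e_a=e_a^-$ for identical qubits and $e_a=e_a^+$ for a free cluster. In particular both bounds are attained.}

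When all $l_a=1$ the two bounds coincide. So for any motion in any dimension, with $n=\sum_a n_a$,
\begin{equation}
R(\partial_1\cdots\partial_k\Psi)=2^{k-1}(n-2k+2).
\label{first}
\end{equation}
At first order the hypotheses lose no generality. A particle with $\psi'(0)=\lambda\psi(0)$ is a fixed tensor factor of $\Delta$, and $\lambda$ can be absorbed by multiplying another curve of its cluster by $e^{\lambda t}$. A cluster with at most one moving particle contributes a multiple of a product vector. Hence (\ref{first}) holds whenever $\Delta\ne0$, if $k$ counts the clusters with at least two moving particles and $n$ counts the moving particles in them. The result of \cite{pati} is the consequence $R>1$ of the case $k=1$.

{\bf Theorem 2.} {\it Let $f_a$ be a nonzero permutation symmetric state of $n_a\ge2$ qubits. Let $r_a$ be its Schmidt rank between $\lfloor n_a/2\rfloor$ qubits and the rest, and put $e_a=R(f_a)-r_a$. Then
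\begin{equation}
R(f_1\otimes\cdots\otimes f_k)=N(\mathbf r;\mathbf e),
\end{equation}
and there is an optimal decomposition whose terms all have the form $\varphi_1^{\otimes n_1}\otimes\cdots\otimes\varphi_k^{\otimes n_k}$.}

Thus tensor rank equals partially symmetric rank for every tensor product of binary forms. Expanding $\prod_a(r_a+e_a)$ shows that the rank is multiplicative exactly when at most one $e_a$ is nonzero.

Both proofs use the following description of the state $\Phi$ of one cluster of $n$ particles. Let $g$ be a polynomial of degree $r\ge1$ and let $A=\C[x]/(g)$. Let $\Lambda:A\to\C$ be a linear functional that is {\em nondegenerate}, meaning that $\Lambda(yA)=0$ implies $y=0$. For each particle let $p_i(x)$ be a polynomial with values in its Hilbert space ${\cal H}_i$, nonzero at every root of $g$. We call these data a {\em presentation} of $\Phi$ if
\begin{equation}
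\Phi=\Lambda\big(v(x)\big),\qquad v(x)=p_1(x)\otimes\cdots\otimes p_n(x),
\label{pres}
\end{equation}
where $\Lambda$ acts on each component. For a linear functional $c$ on ${\cal H}_i$, write $[c]$ for the class of $c(p_i(x))$ in $A$. Then (\ref{pres}) reads
\begin{equation}
(c_1\otimes\cdots\otimes c_n)(\Phi)=\Lambda\big([c_1]\cdots[c_n]\big).
\label{contr}
\end{equation}
A set ${\cal S}$ of particles is {\em spanning} if the products $\prod_{i\in{\cal S}}[c_i]$ span $A$. An empty product is $1$.

{\it {\bf Contributions of the particles add up:}}
Here we prove the lower bound. The step that picks a dual basis comes from the substitution method for algebras and modules \cite{bcs,as}, and a gain of $D-1$ for each party of dimension $D$ occurs in the bound for persistent tensors \cite{gl}. The new point is that each gain is multiplied by the Schmidt ranks of all the other clusters, and that the gains of different clusters still add.

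{\bf Lemma 1.} {\it Let each $\Phi_a$ have a presentation, with $\deg g_a=r_a$, in which two disjoint spanning sets are given. Call the remaining particles inner. Fix a root $\beta_a$ of $g_a$, of multiplicity $m_a$. For an inner particle $i$ of cluster $a$ let
\[
D_i=\dim{\rm span}\{p_i(\beta_a),p_i'(\beta_a),\dots,p_i^{(m_a-1)}(\beta_a)\},
\]
and let $e_a$ be the sum of $D_i-1$ over these particles. Then $R(\Phi_1\otimes\cdots\otimes\Phi_k)\ge N(\mathbf r;\mathbf e)$.}

{\it Proof.} Put $\Phi=\bigotimes_a\Phi_a$, $A=\bigotimes_aA_a$, $\Lambda=\bigotimes_a\Lambda_a$ and $r=\dim A=\prod_ar_a$. Then $\Lambda$ is nondegenerate and (\ref{contr}) holds for the whole system. Taking one of the two spanning sets from every cluster gives a set ${\cal L}$ that is spanning for $A$. The other sets form a second spanning set ${\cal R}$. Number the inner particles of all clusters $1,\dots,\nu$.

Suppose $\Phi=\sum_{s=1}^S\bigotimes_i\varphi_{i,s}$ with all $\varphi_{i,s}\ne0$. For a functional $c$ on ${\cal H}_i$ define $\hat c\in\C^S$ by $\hat c(s)=c(\varphi_{i,s})$. We multiply vectors of $\C^S$ entrywise. By (\ref{contr}),
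\begin{equation}
\sum_{s=1}^S\prod_i\hat c_i(s)=\Lambda\Big(\prod_i[c_i]\Big).
\label{two}
\end{equation}
Let $U\subseteq\C^S$ be the span of the vectors $\prod_{i\notin{\cal L}}\hat c_i$. There is a linear map
\begin{equation}
\pi:U\to A,\qquad \prod_{i\notin{\cal L}}\hat c_i\longmapsto\prod_{i\notin{\cal L}}[c_i].
\end{equation}
To see that it is well defined, take a linear combination of the vectors on the left that vanishes, and let $y$ be the same combination of the elements on the right. By (\ref{two}), $\Lambda(y\prod_{i\in{\cal L}}[c_i])=0$ for all choices of the $c_i$ with $i\in{\cal L}$. Since ${\cal L}$ is spanning and $\Lambda$ is nondegenerate, $y=0$.

For each inner particle $j$ choose a functional $z_j$ that vanishes on none of the $\varphi_{j,s}$, and on none of the values of $p_j$ at the roots of its cluster's polynomial $g_a$. Then $\hat z_j$ has no zero entry and $[z_j]$ is invertible in $A$. Let $U_j$ be the span of those vectors $\prod_{i\notin{\cal L}}\hat c_i$ in which $c_i=z_i$ for all inner particles $i>j$. This gives a chain
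\[
U_0\subseteq U_1\subseteq\cdots\subseteq U_\nu=U\subseteq\C^S .
\]
Since ${\cal R}$ is spanning, $\pi(U_0)=A$ and $\dim U_0\ge r$. It therefore suffices to show that an inner particle $j$ of cluster $a$ satisfies
\begin{equation}
\dim U_j-\dim U_{j-1}\ge\mu\,(D_j-1),\qquad\mu=r/r_a .
\label{gain}
\end{equation}

For $u\in U_{j-1}$ and any functional $c$ on ${\cal H}_j$ we have
\begin{equation}
(\hat c/\hat z_j)\,u\in U_j,\qquad
\pi\big((\hat c/\hat z_j)\,u\big)=[c]\,[z_j]^{-1}\pi(u),
\label{shift}
\end{equation}
because on the vectors spanning $U_{j-1}$ this operation just replaces $z_j$ by $c$. Choose a set $I\subseteq\{1,\dots,S\}$ of coordinates for which the restriction $U_{j-1}\to\C^I$ is bijective. For $s\in I$, let $u_s\in U_{j-1}$ be the vector that equals $1$ at $s$ and $0$ on the rest of $I$. These vectors form a basis of $U_{j-1}$, so the elements $y_s=[z_j]^{-1}\pi(u_s)$ span $A$.

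Let $E$ be the subspace of vectors of $U_j$ that vanish on $I$. Its dimension is the left side of (\ref{gain}). If $c(\varphi_{j,s})=0$, then $(\hat c/\hat z_j)u_s$ vanishes on all of $I$. So (\ref{shift}) gives
\begin{equation}
[c]\,y_s\in\pi(E)\quad\text{if $s\in I$ and $c(\varphi_{j,s})=0$.}
\label{inE}
\end{equation}

Now let $B=\C[x]/((x-\beta_a)^{m_a})$, a quotient of $A_a$, and pass to the quotient $M=B\otimes\bigotimes_{b\ne a}A_b$ of $A$. The $y_s$ span $M/(x-\beta_a)M$, which has dimension $\mu$. Choose $J\subseteq I$ so that the $y_s$ with $s\in J$ are a basis of it. Then $M=\sum_{s\in J}By_s+(x-\beta_a)M$. Substituting this equation into itself $m_a$ times gives $M=\sum_{s\in J}By_s$. As $\dim M=m_a\mu$, the map
\begin{equation}
B^J\to M,\qquad (b_s)\longmapsto\sum_{s\in J}b_sy_s
\label{free}
\end{equation}
is bijective.

The map sending $c$ to the image of $[c]$ in $B$ records the numbers $c(p_j(\beta_a)),\dots,c(p_j^{(m_a-1)}(\beta_a))$, so its rank is $D_j$. It therefore sends the hyperplane $c(\varphi_{j,s})=0$ onto a subspace $K_s\subseteq B$ of dimension at least $D_j-1$. By (\ref{inE}), the image of $\pi(E)$ in $M$ contains $\sum_{s\in J}K_sy_s$. By (\ref{free}), this space has dimension at least $\mu(D_j-1)$. This proves (\ref{gain}), and summing over $j$ gives $S\ge r+\sum_ae_ar/r_a$. $\square$

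{\it {\bf An optimal decomposition:}}
For the upper bound we place each $\Phi_a$ on a rational curve of states that has rank at most $r_a$ at almost every point, and expand the product of these curves in partial fractions. This extends the two-factor identities of \cite{cjz,cgj}, which perturb each factor along a single product vector.

{\bf Lemma 2.} {\it Let each $\Phi_a$ have a presentation with $\deg g_a=r_a$, and let $e_a\ge0$ be integers. Suppose that for each $a$ either $\deg v_a\le2r_a-2+e_a$, or $g_a$ has distinct roots and $e_a=0$. Then $\Phi_1\otimes\cdots\otimes\Phi_k$ is a linear combination of at most $N(\mathbf r;\mathbf e)$ product vectors of the form $v_1(x_1)\otimes\cdots\otimes v_k(x_k)$.}

{\it Proof.} First consider one cluster and drop the index $a$. We construct a function
\begin{equation}
F(t)=G+\sum_{j=1}^e\frac{w_j}{1-t/\tau_j},\qquad\tau_j\ne0,
\label{F}
\end{equation}
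and a finite set $X\subset\C$ containing the $\tau_j$, with three properties:

(i) $F(0)=\Phi$.

(ii) Each $w_j$ is a multiple of one value of $v$, and $G$ is a combination of $r$ values of $v$.

(iii) For $t\notin X$, $F(t)$ is a combination of $r$ values of $v$.

If $g$ has distinct roots and $e=0$, then $\Lambda$ is a combination of the evaluations at the roots, and we take $F=G=\Phi$. So assume $\deg v\le2r-2+e$.

We use the following fact twice. If $P$ and $Q$ are nonzero coprime polynomials, not both constant, then $P+\lambda Q$ has $\max(\deg P,\deg Q)$ distinct roots for all but finitely many $\lambda$. Indeed, the degree drops for at most one $\lambda$, and a multiple root makes $-\lambda$ a critical value of $P/Q$.

Let $\Lambda_0(p)$ be the sum of the residues of $p/g$ at the roots of $g$. This functional on $A$ is nondegenerate, since $\Lambda_0(x^{r-1-d}p)\ne0$ when $p$ has degree $d<r$. Hence $\Lambda(p)=\Lambda_0(\omega p)$ for some $\omega\in A$. As $\Lambda$ is nondegenerate, $\omega$ is not a zero divisor, so it is invertible. Let $h_0$ be the polynomial of degree less than $r$ that represents $\omega^{-1}$, and pick $\gamma$ with $h_0(\gamma)\ne0$. For a suitable $\lambda$, the polynomial $h=h_0+\lambda(x-\gamma)^eg$ has degree $r+e$ and distinct roots. It is coprime to $g$, and $\omega h=1$ in $A$, so
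\begin{equation}
\Lambda(p)=\sum_{g(x)=0}\Res\frac{p}{gh}.
\label{res}
\end{equation}
Choose a divisor $q$ of $h$ of degree $r$ and define
\begin{equation}
F(t)=-\sum_{h(\alpha)=0}\frac{v(\alpha)}{h'(\alpha)\,[g(\alpha)-tq(\alpha)]}.
\label{Fdef}
\end{equation}
The $r$ roots of $q$ give terms independent of $t$, whose sum is $G$. The other $e$ roots $\alpha_j$ give the remaining terms of (\ref{F}), with $\tau_j=g(\alpha_j)/q(\alpha_j)\ne0$. This is (ii).

Suppose $g-tq$ has degree $r$ and no root in common with $h$. Then $v/[(g-tq)h]$ is $O(x^{-2})$ at infinity, so its residues sum to zero, and
\begin{equation}
F(t)=\sum_{g(x)=tq(x)}\Res\frac{v}{(g-tq)h}.
\label{Fres}
\end{equation}
This applies at $t=0$, where (\ref{res}) gives (i). For all $t$ outside a finite set $X$, it applies and the $r$ roots of $g-tq$ are simple. This gives (iii).

Now restore the index $a$. Replacing $F_a(t)$ by $F_a(\kappa_at)$, with $\kappa_a\ne0$, preserves (i)--(iii) and divides $X_a$ and the $\tau_{a,j}$ by $\kappa_a$. Since $\tau_{a,j}\neq0$, we can arrange that $\tau_{a,j}\notin X_b$ whenever $a\ne b$, by avoiding finitely many values of each ratio $\kappa_a/\kappa_b$. Then
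\begin{equation}
\bigotimes_aF_a(t)=\bigotimes_aG_a+\sum_{a,j}
\frac{w_{a,j}\otimes\bigotimes_{b\ne a}F_b(\tau_{a,j})}{1-t/\tau_{a,j}},
\label{pf}
\end{equation}
where each factor is placed in its own cluster. To check (\ref{pf}), note that different clusters have no common pole. Both sides therefore have only simple poles, with the same residues, and they have the same limit at infinity. Now set $t=0$. By (i)--(iii), we have written $\bigotimes_a\Phi_a$ with at most $\prod_ar_a+\sum_ae_a\prod_{b\ne a}r_b$ terms of the required form. $\square$

{\it {\bf Derivatives and symmetric states:}}
It remains to find presentations for which the two lemmas meet. They may be applied to different presentations of the same state.

{\it Proof of Theorem 1.} We have $\Delta=\bigotimes_a\Phi_a$, where $\Phi_a$ is the derivative of order $l_a$ of the state of cluster $a$. Drop the index $a$. Take $g=x^{l+1}$, let $\Lambda$ be $l!$ times the coefficient of $x^l$, and let $p_i$ be the Taylor polynomial of $\psi_i$ of order $l$. This is a presentation of $\Phi$ with $r=l+1$.

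A moving particle has functionals $c$ and $c'$ with $[c]=1+O(x)$ and $[c']=x+O(x^2)$. Products over $l$ particles therefore include an element with lowest term $x^d$ for each $d=0,\dots,l$. So any $l$ particles are spanning. Choose two disjoint sets of $l$ particles, and take $\beta=0$, $m=l+1$. The other $n-2l$ particles have $D_i\ge2$, and Lemma 1 gives the lower bound in (\ref{main}). Also $\deg v\le nl=2r-2+e^+$, and Lemma 2 gives the upper bound.

In a free cluster a single particle is spanning, and every particle has $D_i=l+1$. So for such a cluster Lemma 1 applies with $e=(n-2)l=e^+$.

For identical qubits use the basis $|0\ra=\psi(0)$, $|1\ra=\psi'(0)$. Then $p_i=\xi|0\ra+\zeta|1\ra$ with $\xi(0)=1$ and $\zeta=x+O(x^2)$. The element $y=\zeta/\xi$ of $A$ is $x+O(x^2)$, so $A=\C[y]/(y^{l+1})$. The functional $\tilde\Lambda(p)=\Lambda(\xi^np)$ is nondegenerate, and $\Phi=\tilde\Lambda\big((|0\ra+y|1\ra)^{\otimes n}\big)$. In this presentation $\deg v=n=2r-2+e^-$. So for such a cluster Lemma 2 applies with $e=e^-$.

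For any mixture of the two kinds of cluster, both lemmas thus apply with the same $\mathbf e$. $\square$

{\it Proof of Theorem 2.} The presentation we need is Sylvester's classical description of a binary form (see \cite{cs} for the rank of a single form). We include its derivation. A symmetric state $f$ of $n$ qubits defines a functional $\Lambda$ on binary forms of degree $n$ by $\Lambda(c_1\cdots c_n)=(c_1\otimes\cdots\otimes c_n)(f)$, where the $c_i$ are linear forms. Let $g$ be a nonzero form of least degree $r$ such that $\Lambda(gw)=0$ for all forms $w$ of degree $n-r$. These are $n-r+1$ linear conditions on $r+1$ coefficients, so $1\le r\le\lfloor n/2\rfloor+1$.

Choose the qubit basis so that $g(1,x)$ has degree $r$, and identify forms with polynomials in $x$. Then $\Lambda$ descends to $A=\C[x]/(g)$, and
\[
f=\Lambda\big((|0\ra+x|1\ra)^{\otimes n}\big).
\]
The set of $y$ with $\Lambda(yA)=0$ is an ideal of $A$, so it is generated by a divisor of $g$. That divisor has the defining property of $g$, and by minimality it has degree $r$. Hence the ideal is zero and $\Lambda$ is nondegenerate.

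Any set of at least $r-1$ qubits is spanning, and $r-1\le\lfloor n/2\rfloor$. Both sides of the middle cut are therefore spanning, and by (\ref{contr}) the Schmidt rank across it is $r$. Choose two disjoint sets of $r-1$ qubits. If $g$ has distinct roots, both lemmas apply with $e=0$. Otherwise take $\beta$ to be a multiple root. Every inner qubit then has $D_i=2$, and both lemmas apply with $e=n-2r+2$.

Thus $R(\bigotimes_af_a)=N(\mathbf r;\mathbf e)$ with these values of $e_a$. The case $k=1$ shows that $e_a=R(f_a)-r_a$. The terms supplied by Lemma 2 have the stated symmetric form. $\square$

As an example, let every particle be the real qubit $\cos t\,|0\ra+\sin t\,|1\ra$. The tangent vector of a cluster is then $W_n=|10\cdots0\ra+\cdots+|0\cdots01\ra$, and (\ref{first}) gives
\begin{equation}
R(W_n\otimes W_n)=4n-4,\quad R(W_3^{\otimes k})=(k+2)2^{k-1}.
\end{equation}
In particular three copies of $W_3$ have rank $20$. For two copies, take $h=1-x^3$, $q=1+x+x^2$ and $\kappa_1=-\kappa_2=1$. With $W=W_3$ and $w=\frac13(|0\ra+|1\ra)^{\otimes3}$, Eq.~(\ref{pf}) becomes
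\begin{align*}
W\otimes W={}&(W-w)\otimes(W-w)\\
&+w\otimes(W-\tfrac12w)+(W-\tfrac12w)\otimes w .
\end{align*}
This has $4+2+2=8$ product terms, in agreement with \cite{cjz,cf}. At second order, two clusters of six identical qubits give rank $21$, where the product of the two ranks is $25$. Two free clusters of six qutrits give $57$, where the product is $121$.

{\it {\bf What the reduced states miss:}}
Split the particles into any two groups. By (\ref{contr}), the resulting bilinear form factors through $\bigotimes_aA_a$. Hence every reduced density operator of the states in Theorems 1 and 2 has rank at most $r=\prod_ar_a$, with equality when both groups are spanning. In the cases where we have computed it exactly, the tensor rank is larger by the factor $1+\sum_ae_a/r_a$. For the mixed first derivative this factor is $1+(n-2k)/2$. It grows without bound with the number of particles, although no cut carries more than $k$ ebits.

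This excess is a property of exact representations. By (i) and (iii), $\bigotimes_aF_a(t)$ has rank at most $r$ for small $t\ne0$ and tends to our state as $t\to0$. So $r$ terms suffice once any nonzero error is allowed. In other words the border rank is $r$, as was known for products of $W$ states \cite{ccs}.

{\it {\bf Consequences for quantum computing:}}
A pure state $\Phi$ can be obtained with nonzero probability from the GHZ state $\sum_{j=1}^d|j\cdots j\ra$, by local operations and classical communication, exactly when $d\ge R(\Phi)$ \cite{cds}. Our exact ranks therefore give the smallest GHZ resource for these states. Two separate groups of $n$ parties can each prepare an exact $W_n$ from one common GHZ state with $4n-4$ levels, and from none smaller. Independent preparation needs $n$ levels for each group, or $n^2$ in all.

The results also apply to mixed states. Let $\varrho(t)=\bigotimes_{a,i}\varrho_{a,i}(t_a)$ be a product of density operators. Its derivatives are traceless, so they are not states, but their rank has a direct meaning. Call an identity
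\begin{equation}
\partial_1\cdots\partial_k\,{\rm tr}[O\varrho(t)]\big|_{t=0}=\sum_{s=1}^Sb_s\,{\rm tr}[O\chi_s]
\label{rule}
\end{equation}
a {\em differentiation rule of length $S$} if it holds for all observables $O$, with fixed real weights $b_s$ and fixed product density operators $\chi_s$. Any later circuit can be absorbed into $O$. The parameter-shift rules of variational algorithms \cite{wier} have this form when the parameters enter through one layer of single-particle rotations on a product input.

{\bf Theorem 3.} {\it Suppose all $n_a\ge2$ and all $\varrho_{a,i}'(0)\ne0$. Every differentiation rule has length at least $2^{k-1}(n-2k+2)$. If all $\varrho_{a,i}(0)$ are positive definite, a rule of this length exists.}

{\it Proof.} Equation (\ref{rule}) says that $\partial_1\cdots\partial_k\varrho=\sum_sb_s\chi_s$. Theorem 1 uses only linear structure, so it applies to curves of operators. Each $\varrho_{a,i}(0)$ has trace one, while $\varrho_{a,i}'(0)$ is nonzero and traceless. Every particle therefore moves, and (\ref{first}) gives the lower bound.

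To attain it we carry out Lemma 2 over the reals. In cluster $a$ take $g=x^2$, let $\Lambda$ be the coefficient of $x$, and put $p_i=\varrho_{a,i}(0)+\epsilon x\,\varrho_{a,i}'(0)$ with $\epsilon>0$. Choose nonzero reals $\eta_1<\cdots<\eta_{n_a}$ with sum zero, and set
\[
h=\prod_j(1-\eta_jx),\qquad q=(1-\eta_1x)(1-\eta_2x).
\]
Then $h=1+O(x^2)$, so (\ref{res}) holds, with $r=2$ and $e=n_a-2$. The poles of $F$ are the numbers $1/[(\eta_j-\eta_1)(\eta_j-\eta_2)]$ with $j\ge3$, which are positive. For $t>0$, every root of $g-tq$ has the form $1/\eta$ with $(\eta-\eta_1)(\eta-\eta_2)=1/t$, so it is real.

Choose the $\kappa_a$ positive. By (\ref{Fdef})--(\ref{pf}), the operator $\epsilon^k\partial_1\cdots\partial_k\varrho$ is then a real combination of $2^{k-1}(n-2k+2)$ tensor products of operators $p_i(x)$. The finitely many nodes $x$ are real and do not depend on $\epsilon$. For small $\epsilon$ each such $p_i(x)$ is positive and has trace one. $\square$

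The lower bound also holds for a pseudo-pure state, that is, a mixture of the maximally mixed state with $|\Psi(t)\ra\la\Psi(t)|$ at any fixed nonzero weight. Its derivative is a nonzero multiple of that of the product state. Theorem 3 counts distinct input states. It does not count the measurements needed for a given statistical accuracy.

{\bf Conclusion:}
We have determined the tensor rank of every mixed first derivative of a product state whose parameters drive disjoint clusters, and with it the rank of every tensor product of $W$ states. For higher derivatives with $n_a\ge2l_a$ we have found the smallest and the largest possible rank. The same Leibniz rule gives the rank of all tensor products of symmetric multi-qubit states, and the shortest differentiation rules for full-rank product states. Two cases are not settled here. For higher derivatives of clusters that are neither free nor made of identical qubits, we give bounds rather than the exact value. Our formula also does not cover parameters that drive the same particles, which leads to Kronecker powers of $W$ states.

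\end{document}
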